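\documentclass[11pt]{amsart}

\usepackage{amssymb,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\kk{\Bbbk}
\def\A{\mathcal{A}}
\def\PP{\mathcal{P}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\tw{\tilde{w}}
\def\str{{\operatorname{str}}}
\def\rin{\rho_{\operatorname{in}}}
\def\rout{\rho_{\operatorname{out}}}

\begin{document}

\title[A classical master equation for Legendrian contact homology]{A classical master equation for\\ Legendrian contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng has shown that the commutative Chekanov--Eliashberg algebra of a Legendrian link in $\R^3$ is a homotopy Poisson algebra, with operations that count immersed disks and include a correction from string topology. We give a short, self-contained proof. The correction is generated by an explicit bivector, the sum of this bivector and the SFT Hamiltonian satisfies the classical master equation, and Ng's operations are the derived brackets of the sum. A small change in the bivector gives a variant defined over the integers.
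\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The Chekanov--Eliashberg differential of a Legendrian link in $(\R^3,\ker(dz-y\,dx))$ counts immersed disks with one positive corner \cite{Che,ENS}. Rational Symplectic Field Theory (SFT) allows any number of positive corners \cite{SFT}. Ng \cite{Ng} organized these additional disks into an $L_\infty$ structure on the commutative Chekanov--Eliashberg algebra. Our aim here is to give a simpler proof of his theorem.

Let $\Lambda$ be a \textit{pointed} Legendrian link: it is oriented, and each component carries at least one base point. Fix a commutative ring $\kk$ in which $2$ is invertible. The algebra in question is the graded-commutative ring
\[
\A=\kk[q_1,\ldots,q_n,t_1^{\pm1},\ldots,t_s^{\pm1}],
\]
with a variable $q_j$ for each Reeb chord and a variable $t_i$ for each base point. We write $\partial$ for its differential. Ng's operation $\ell_k\colon\A^{\otimes k}\to\A$ counts disks with $k$ positive corners, except that $\ell_2$ has an additional term $\ell_2^\str$ coming from string topology.

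\begin{theorem}[Ng {\cite[Theorem~1.1 and Proposition~3.6]{Ng}}; see Definition~\ref{def:main}]\label{thm:main}
For every pointed Legendrian link in $\R^3$, we have $\ell_1=\partial$, and the operations $\{\ell_k\}_{k\geq1}$ make $\A$ a homotopy Poisson algebra.
\end{theorem}

\noindent
In particular, $\ell_2$ induces a Poisson bracket on $H_*(\A,\partial)$. We derive the theorem from a single equation. SFT provides a momentum $p_j$ dual to each $q_j$, and a Hamiltonian $h$ that counts all disks. We adjoin a momentum $\tau_i$ for each base point as well, and write down an element $\pi$ that is quadratic in the quantities $p_jq_j$ and $\tau_i$. It depends only on the order in which the chord endpoints and base points occur along $\Lambda$.

\begin{proposition}[see Proposition~\ref{prop:string} and Corollary~\ref{cor:cme}]
The element $H=h+\pi$ satisfies $\{H,H\}=0$, and the operations $\ell_k$ are its higher derived brackets.
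\end{proposition}

The coefficients of $\ell_2^\str$ are half-integers. The same argument shows that one can alter $\ell_2$ to remove the denominators.

\begin{proposition}[see Proposition~\ref{prop:integral}]
An ordering of the base points determines a homotopy Poisson structure on $\Z[q_1,\ldots,q_n,t_1^{\pm1},\ldots,t_s^{\pm1}]$ whose operations agree with $\ell_k$ for all $k\neq2$, and also for $k=2$ if $s=1$.
\end{proposition}

We do not address invariance under Legendrian isotopy, which is treated up through $\ell_2$ in \cite[\S5]{Ng}.

\subsection{Motivation and earlier work}

Voronov \cite{Vor} showed that a solution of the classical master equation $\{H,H\}=0$ generates a homotopy Poisson structure by iterated brackets. The Hamiltonian $h$ is not such a solution, because of boundary bubbling. Following a proposal of Cieliebak, Latschev, and Mohnke \cite{CL}, Ng \cite{SFT} expressed the error by a string operation $\delta$ and proved the ``quantum master equation'' $\frac12\{h,h\}=\delta h$ for knots. This framework has since been developed in other directions by Chen \cite{Chen}, Dukic \cite{Duk}, and Wlodek \cite{Wlo}.

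The proof of Theorem~\ref{thm:main} in \cite{Ng}, the only one we know of, works with the operator $d=\{h,\cdot\}-\delta$. When there are several base points, $d$ neither squares to zero nor acts as a derivation of the bracket. The two defects are computed in \cite[\S\S2.9--2.10]{Ng}, starting from a case analysis of pairs of generators. They are then carried through an induction on $k$ in \cite[\S4]{Ng}.

Our observation is that, once the $\tau_i$ are present, $\delta h$ is itself a bracket: $\delta h=-\{\pi,h\}$. Moreover $\{\pi,\pi\}=0$ for a trivial reason, since $\pi$ is a polynomial in elements whose brackets with each other vanish. Thus there are no defects to compute or to carry. We never use $d$, the identity $\delta^2=0$, or any compatibility between $\delta$ and the bracket. The operation $\delta$ appears only in recalling Ng's definition of $\ell_2$ and checking that it agrees with ours.

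Two of our steps are known results, which we prove in full so that nothing is assumed from \cite{Ng,SFT}. Proposition~\ref{prop:cut} is Ng's quantum master equation, proved by the cutting method of \cite{Che,SFT}; we arrange its signs so that they all follow from one local identity. Proposition~\ref{prop:derived} is Voronov's theorem. We also note that $\pi$ has the form of the Fock--Rosly bivector \cite{FR} for an abelian group, applied to a graph whose vertices are the arcs between base points and whose edges are the generators of $\A$. No result from \cite{FR} is needed.

\subsection{Outline of paper}

Section~\ref{sec:sft} sets up the gradings, signs, and disk counts. Section~\ref{sec:linfty} recalls the operations $\ell_k$ and identifies their string portion with $\pi$. Section~\ref{sec:proof} proves the master equation and deduces the $L_\infty$ relations.

\section{Rational SFT for Legendrian links}\label{sec:sft}

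In this section we restate the definitions of \cite[\S2]{Ng} in the form that we will use. As usual, we assume that the $xy$ projection $\Gamma$ of $\Lambda$ has only transverse double points, none of which is a base point. The crossings $a_1,\ldots,a_n$ correspond to the Reeb chords, and $a_j^+,a_j^-\in\Lambda$ denote the upper and lower endpoints of a chord.

\subsection{Sites, letters, and gradings}

Cut $\Lambda$ at its base points to obtain oriented closed arcs $I_1,\ldots,I_s$. The $i$-th base point becomes two points: the initial point $\bullet_i$ of $I_i$, and the final point $\star_i$ of the preceding arc. We call the points $a_j^\pm,\bullet_i,\star_i$ \textit{sites}. For sites $\xi,\eta$, the notation $\xi<\eta$ means that they lie on the same arc and $\xi$ comes before $\eta$.

The \textit{letters} $q_j,p_j,t_i^{\pm1}$ stand for jumps from one site (the \textit{source}) to another (the \textit{target}):
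\[
q_j\colon a_j^+\to a_j^-,\qquad p_j\colon a_j^-\to a_j^+,\qquad
t_i\colon\star_i\to\bullet_i,\qquad t_i^{-1}\colon\bullet_i\to\star_i.
\]
Measure the tangent direction of $\Gamma$ in revolutions, as an element of $\R/\Z$. A \textit{Maslov potential} is a continuous lift $m\colon\bigsqcup I_i\to\R$ of this direction. Fix one, and grade a letter $v\colon\xi\to\eta$ by
\[
|v|=\lfloor 2(m(\eta)-m(\xi))\rfloor .
\]
This is the grading of \cite[\S2.4]{Ng}. The degree $|t_i|=-|t_i^{-1}|$ is even, and transversality gives $|p_j|+|q_j|=-1$. So exactly one of $p_j,q_j$ is odd, and $p_jq_j=q_jp_j$ in a graded-commutative ring.

\subsection{SFT bracket}

Introduce variables $\tau_1,\ldots,\tau_s$ of degree $-1$. Let $\PP$ be the graded-commutative algebra $\A[p_1,\ldots,p_n,\tau_1,\ldots,\tau_s]$, completed in each degree with respect to the number of $p$'s. We call the $p_j$ and $\tau_i$ \textit{momenta}. Regarding them as the vector fields $\partial/\partial q_j$ and $t_i\,\partial/\partial t_i$ equips $\PP$ with the Schouten bracket. This is the bracket of degree $1$ whose only nonzero values on generators are
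\[
\{p_j,q_j\}=-\{q_j,p_j\}=1,\qquad \{\tau_i,t_i\}=-\{t_i,\tau_i\}=t_i,
\]
and which satisfies the standard identities
\begin{align}
\{y,x\}&=-(-1)^{(|x|+1)(|y|+1)}\{x,y\},\label{eq:sym}\\
\{x,yz\}&=\{x,y\}z+(-1)^{(|x|+1)|y|}y\{x,z\},\label{eq:leib}\\
\{xy,z\}&=x\{y,z\}+(-1)^{|y|(|z|+1)}\{x,z\}y,\label{eq:leib2}\\
\{\{x,y\},z\}&=\{x,\{y,z\}\}+(-1)^{(|y|+1)(|z|+1)}\{\{x,z\},y\}.\label{eq:jac}
\end{align}
On elements not involving the $\tau_i$, it is the SFT bracket of \cite[\S2.7]{Ng}. It lowers the total number of momenta by exactly one, and so vanishes on $\A\otimes\A$.

To each site $\xi$ we attach an element $\theta_\xi\in\PP$ of degree $-1$:
\[
\theta_{a_j^-}=p_jq_j=-\theta_{a_j^+},\qquad \theta_{\bullet_i}=\tau_i=-\theta_{\star_i}.
\]
For a monomial $w$, let $n_\xi(w)$ be the number of letters of $w$ with target $\xi$ minus the number with source $\xi$; factors $\tau_i$ are ignored. Then
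\begin{equation}\label{eq:theta}
\{\theta_\xi,w\}=n_\xi(w)\,w,\qquad\text{and in particular}\qquad\{\theta_\xi,\theta_\eta\}=0.
\end{equation}
Indeed, $\{\theta_\xi,\cdot\}$ is an even derivation, and the first formula is immediate on generators.

\subsection{Quadrants and signs}

Every component of $\Gamma$ encloses zero signed area and hence has a crossing, so $\Gamma$ is a $4$-valent graph. Choose a \textit{midpoint} on each edge, away from the base points. This divides $\Gamma$ into \textit{half-edges}, which we direct away from their crossings. For any directed piece of $\Gamma$, we write $\rho=+1$ if its direction agrees with the orientation of $\Lambda$ and $\rho=-1$ otherwise.

A quadrant $Q$ at a crossing lies to the left of one half-edge $e$ and to the right of another half-edge $e'$. Its oriented boundary arrives along $e'$, turns left, and leaves along $e$. The orientation signs of the two sides are
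\[
\rin(Q)=-\rho(e'),\qquad\rout(Q)=\rho(e).
\]
When lifted to $\Lambda$, this boundary jumps between the endpoints of a chord, and we let $v(Q)\in\{p_j,q_j\}$ be the corresponding letter. Adjacent quadrants carry different letters.

Suppose that $v(Q)\colon\xi\to\eta$, and that the left turn is through $\phi\in(0,\frac12)$ revolutions. Modulo $\Z$, the difference $m(\eta)-m(\xi)$ is $\phi$ if $\rin=\rout$ and $\phi+\frac12$ otherwise. Therefore
\begin{equation}\label{eq:parity}
2(m(\eta)-m(\xi))=|v|+2\phi,\qquad (-1)^{|v|}=\rin\,\rout,
\end{equation}
where $v=v(Q)$. These formulas also hold, with $\phi=0$, for a path crossing a base point and $v=t_i^{\pm1}$.

The orientation signs of \cite[\S2.6]{Ng} attach to $Q$ the signed letter
\[
[Q]=\begin{cases}
\rout(Q)\,v(Q)&\text{if $v(Q)$ is even,}\\
q_j&\text{if $v(Q)=q_j$ is odd,}\\
-p_j&\text{if $v(Q)=p_j$ is odd.}
\end{cases}
\]
The proof of the master equation uses these signs only through the following identity.

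\begin{lemma}\label{lem:sign}
If $L$ and $R$ are the quadrants to the left and right of a half-edge $e$, then $\{[L],[R]\}=\rho(e)$.
\end{lemma}

\begin{proof}
One of the two letters is even; call it $v$. The other quadrant $Q$ satisfies $\{v,[Q]\}=1=-\{[Q],v\}$ by definition. If $v=v(L)$, then $[L]=\rho(e)v$. If $v=v(R)$, then $[R]=\rin(R)v=-\rho(e)v$ by \eqref{eq:parity}. The identity follows in both cases.
\end{proof}

\subsection{The Hamiltonian}

A \textit{disk} $\Delta$ is an orientation-preserving local embedding $u\colon(D^2,\partial D^2)\to(\R^2,\Gamma)$, up to reparametrization, such that each boundary point over a crossing covers either one quadrant (a \textit{corner}) or two (a \textit{flat point}). Disks have no symmetries. Indeed, a homeomorphism of $D^2$ preserving $u$ has a fixed point by Brouwer's theorem, and its fixed set is open and closed because $u$ is locally injective.

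The oriented boundary of $\Delta$ lifts to a sequence of paths in $\bigsqcup I_i$, joined by jumps at the corners and base points. Let $c$ be a boundary point that is not one of these jumps, and let $\rho(c)$ be the orientation sign of the boundary there. Travel once around the boundary from $c$, recording $[Q]$ at a corner in the quadrant $Q$ and $t_i^{\pm1}$ at a base point. Let $W_c\in\PP$ be the resulting product, and set
\[
\tw(\Delta)=\rho(c)\,W_c.
\]

\begin{lemma}\label{lem:h}
The element $\tw(\Delta)$ has degree $-2$ and does not depend on $c$. Every disk has a corner labeled by a $p$, and for each $k$ only finitely many disks have exactly $k$ such corners.
\end{lemma}

\begin{proof}
Let $T$ be the total turning of the boundary between jumps. The total change of $m$ around the boundary is zero, so \eqref{eq:parity} gives $2T+\sum(|v|+2\phi)=0$, with the sum taken over the jumps. The Gauss--Bonnet theorem gives $T+\sum\phi=1$. Hence $\sum|v|=-2$. Since this is even, moving $c$ past a letter $v$ multiplies $W_c$ by $(-1)^{|v|}$. It multiplies $\rho(c)$ by the same sign, by \eqref{eq:parity}.

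By Stokes' theorem, the area of $\Delta$ is the total length of the chords at its $p$ corners minus the total length at its $q$ corners. So there is a $p$ corner, and the area is bounded in terms of $k$. Subdivide the bounded regions of $\R^2\setminus\Gamma$ into cells. A disk of bounded area is glued from a bounded number of copies of these cells, which leaves finitely many possibilities.
\end{proof}

The \textit{Hamiltonian} is $h=\sum_\Delta\tw(\Delta)\in\PP$. We write $h=\sum_{k\geq1}h_k$, where $h_k$ counts the disks with $k$ corners labeled by $p$'s.

The Chekanov--Eliashberg differential is the odd derivation with $\partial t_i=0$ and with $\partial q_j$ given as follows \cite[\S2.7]{Ng}. Sum over the disks whose only $p$ corner is at $a_j$. Each contributes the word read from that corner, omitting $p_j$, with a factor $-1$ for each corner (including $p_j$) that lies to the right of the oriented understrand at a crossing whose $q$ is even. By \eqref{eq:parity}, the sign thus given to a corner $Q$ is the sign appearing in $[Q]$, multiplied by $\rout(Q)$ if $v(Q)=p_j$. Computing $\tw(\Delta)$ with $c$ just after the $p$ corner, we conclude that
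\begin{equation}\label{eq:partial}
\partial=\{h_1,\cdot\}\quad\text{on }\A.
\end{equation}

\subsection{String coproduct}

The definition of $\ell_2$ involves the restriction to $\A$ of the odd derivation $\delta$ of \cite[\S2.8]{Ng}, which we now write out. The \textit{capping path} of $v\in\{q_j,t_i\}$ runs forward from the beginning of an arc to the source of $v$, jumps, and runs backward from the target of $v$ to the beginning of an arc. For $v=q_j$ it is required to turn left at the jump. By \eqref{eq:parity} this is automatic if $q_j$ is odd; if $q_j$ is even, the path is made to overshoot $a_j^+$ and come back. Apart from the jump, each passage of the path through a chord endpoint $\xi$ contributes $\rho\,\theta_\xi v$ to $\delta v$.

The unmodified path passes through $\xi$ a total of $-\sum_{\eta>\xi}n_\eta(v)$ times, counted with sign. The overshoot contributes $-p_jq_j\cdot q_j$, an expression that vanishes when $q_j$ is odd. Thus for a monomial $w\in\A$,
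\begin{equation}\label{eq:delta}
\delta w=-\Bigl(\sum_{\xi\in E}\sum_{\eta>\xi}n_\eta(w)\,\theta_\xi+\sum_j\deg_{q_j}(w)\,p_jq_j\Bigr)w,
\end{equation}
where $E$ is the set of chord endpoints. The definition of $\ell_2$ also uses the vectors $\vv(w),\ww(w)\in\Z^s$ of \cite[\S2.9]{Ng}, whose entries are
\[
\vv_i(w)=\sum_{\eta\in I_i}n_\eta(w),\qquad \ww_i(w)=n_{\bullet_i}(w).
\]

\section{The $L_\infty$ structure}\label{sec:linfty}

\subsection{$L_\infty$ algebras}

We use the sign conventions of \cite[\S3.1]{Ng}. For a permutation $\sigma$ of homogeneous elements $x_1,\ldots,x_k$, let $\chi(\sigma)$ be the sign obtained by assigning $-(-1)^{|x||y|}$ to each exchange of adjacent elements $x,y$. For $A\subset[k]=\{1,\ldots,k\}$, let $x_A$ be the list of the $x_i$ with $i\in A$, in increasing order of index. If $[k]=A\sqcup B$, then $\chi(A,B)$ is the sign of the permutation producing $(x_A,x_B)$.

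\begin{definition}
Multilinear maps $\ell_k\colon\A^{\otimes k}\to\A$ of degree $k-2$, for $k\geq1$, make $\A$ a \textit{homotopy Poisson algebra} if they satisfy:
\begin{itemize}
\item symmetry: $\ell_k(x_{\sigma(1)},\ldots,x_{\sigma(k)})=\chi(\sigma)\,\ell_k(x_1,\ldots,x_k)$;
\item the $L_\infty$ relations:
\[
\sum_{[k]=A\sqcup B,\ A\neq\emptyset}(-1)^{|A||B|}\chi(A,B)\,\ell_{|B|+1}(\ell_{|A|}(x_A),x_B)=0;
\]
\item the Leibniz rule: $\ell_k(x_1,\ldots,x_{k-1},\cdot)$ is a derivation of parity $|x_1|+\cdots+|x_{k-1}|+k$.
\end{itemize}
\end{definition}

\subsection{Definition of the operations}

Let $\Pi\colon\PP\to\A$ be the algebra map that sets all momenta to zero, and put
\[
\kappa(x_1,\ldots,x_k)=(-1)^{\sum_i(k-i)|x_i|}.
\]
The \textit{derived brackets} of $F\in\PP$ are the operations on $\A$ given by
\[
\ell_k^F(x_1,\ldots,x_k)=\kappa(x_1,\ldots,x_k)\,\Pi\{\cdots\{\{F,x_1\},x_2\},\ldots,x_k\}.
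\]
Only the terms of $F$ with exactly $k$ momenta contribute to $\ell_k^F$.

\begin{definition}[{\cite[Definition~3.3]{Ng}}]\label{def:main}
Set $\ell_k=\ell_k^{h}$ for $k\neq2$ and $\ell_2=\ell_2^{h}+\ell_2^\str$, where for monomials $x_1,x_2\in\A$,
\begin{align*}
2\,\ell_2^\str(x_1,x_2)={}&-(-1)^{|x_1|}\{\delta x_1,x_2\}-\{x_1,\delta x_2\}\\
&+\bigl(\vv(x_1)\cdot\ww(x_2)-\ww(x_1)\cdot\vv(x_2)\bigr)x_1x_2.
\end{align*}
\end{definition}

\noindent
The second line is the contribution of the two $\tilde\beta$ terms in \cite{Ng}, in the form given there just after the definition.

\subsection{The string bivector}

We now introduce the new ingredient:
\[
\pi=\frac12\sum_{\xi<\eta}\theta_\xi\theta_\eta\in\PP.
\]
This has degree $-2$, and each of its terms contains two momenta. By \eqref{eq:theta} and the Leibniz rule, we have $\{\pi,\pi\}=0$ and, for any monomial $w$,
\begin{equation}\label{eq:piw}
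\{\pi,w\}=\frac12\sum_{\xi<\eta}\bigl(n_\eta(w)\,\theta_\xi-n_\xi(w)\,\theta_\eta\bigr)w.
\end{equation}

\begin{proposition}\label{prop:string}
We have $\ell_2^\str=\ell_2^\pi$. Consequently $\ell_k=\ell_k^{h+\pi}$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Let $x_1,x_2\in\A$ be monomials. By \eqref{eq:leib2} and \eqref{eq:theta},
\begin{equation}\label{eq:contract}
(-1)^{|x_1|}\{\theta_\xi x_1,x_2\}=n_\xi(x_2)\,x_1x_2.
\end{equation}
Applying this to \eqref{eq:piw} gives
\[
2\,\ell_2^\pi(x_1,x_2)=\bigl(N(x_1,x_2)-N(x_2,x_1)\bigr)x_1x_2,\qquad
N(x_1,x_2)=\sum_{\xi<\eta}n_\eta(x_1)\,n_\xi(x_2).
\]
Applying \eqref{eq:contract} to \eqref{eq:delta} instead, and using \eqref{eq:sym} for the term $\{x_1,\delta x_2\}$, gives the same formula for $2\,\ell_2^\str$ with $N$ replaced by
\[
N'(x_1,x_2)=\sum_{\xi\in E,\ \xi<\eta}n_\eta(x_1)\,n_\xi(x_2)+\sum_j\deg_{q_j}(x_1)\deg_{q_j}(x_2)+\vv(x_1)\cdot\ww(x_2).
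\]
The last term supplies the pairs $\xi\leq\eta$ with $\xi=\bullet_i$, and there are no pairs $\xi<\eta$ with $\xi=\star_i$. Therefore
\[
(N'-N)(x_1,x_2)=\sum_j\deg_{q_j}(x_1)\deg_{q_j}(x_2)+\ww(x_1)\cdot\ww(x_2).
\]
This is symmetric in $x_1,x_2$, so it drops out of the formula.
\end{proof}

\section{Proof of the $L_\infty$ relations}\label{sec:proof}

The boundary of a disk passes through a chord endpoint $\xi(c)$ at each flat point $c$. Define
\[
J(\Delta)=\sum_{c\text{ flat}}\rho(c)\,\theta_{\xi(c)}.
\]
We will show that $\frac12\{h,h\}$ and $-\{\pi,h\}$ both equal $\sum_\Delta J(\Delta)\tw(\Delta)$. In the notation of \cite{Ng}, this sum is $\delta h$.

\subsection{The bracket of $\pi$ with a disk}

\begin{lemma}\label{lem:flow}
Let $w=\tw(\Delta)$ for a disk $\Delta$. Then $\{\pi,w\}=-J(\Delta)\,w$, and $\sum_{\xi\in I_i}n_\xi(w)=0$ for each $i$.
\end{lemma}

\begin{proof}
The lifted boundary of $\Delta$ consists of paths in $\bigsqcup I_i$, each running from the target of one letter to the source of the next. This proves the second statement. Let $f_-(\xi)$ and $f_+(\xi)$ be the signed numbers of times that these paths cover the points of the arc just before and just after $\xi$, taken to be zero beyond the ends of the arc. Counting the endpoints of the paths, we find
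\[
f_-(\xi)=\sum_{\eta<\xi}n_\eta(w),\qquad f_+(\xi)=-\sum_{\eta>\xi}n_\eta(w).
\]
Thus \eqref{eq:piw} reads
\[
\{\pi,w\}=-\frac12\sum_\xi\bigl(f_-(\xi)+f_+(\xi)\bigr)\theta_\xi\,w.
\]
A flat point $c$ contributes $2\rho(c)\theta_{\xi(c)}w$ to the sum. All other contributions come from the ends of the paths, and we group them by letter. A letter $v\colon\xi\to\eta$ has $\theta_\eta=-\theta_\xi$, and so contributes $(\rin-\rout)\theta_\xi w$. If $v$ is even, this vanishes by \eqref{eq:parity}. If $v$ is odd, it vanishes because $v$ divides both $\theta_\xi$ and $w$, and $v^2=0$.
\end{proof}

\subsection{Cutting disks}

\begin{proposition}[cf.\ {\cite[Proposition~3.13]{SFT}}]\label{prop:cut}
We have $\frac12\{h,h\}=\sum_\Delta J(\Delta)\,\tw(\Delta)$.
\end{proposition}

\begin{proof}
We use three kinds of configuration; see Figure~\ref{fig:ends}.
\begin{itemize}
\item A \textit{broken disk} consists of a half-edge $e$ and disks $\Delta_1,\Delta_2$, with chosen corners in the quadrants $L$ and $R$ to the left and right of $e$, respectively. The two disks may be copies of each other.
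\item A \textit{slit disk} is defined like a disk, except at one boundary point, the \textit{tip}, where the boundary reverses direction. The tip lies over a midpoint, and a neighborhood of the tip is a neighborhood of that midpoint cut open along one of its two half-edges.
\item A \textit{marked disk} is defined like a disk, except that one chosen boundary point $c$ over a crossing covers two or three quadrants, and a half-edge separating two of these quadrants is chosen.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth]
\begin{scope}
\fill[black!10] (-1,0) rectangle (1,1);
\draw[thick] (-1,0)--(1,0);
\draw (0,-1)--(0,0);
\draw[thick,->] (0,0)--(0,1) node[above]{$e$};
\node at (-.5,.5){$\Delta_1$};
\node at (.5,.5){$\Delta_2$};
\end{scope}
\begin{scope}[xshift=3.3cm]
\fill[black!10] (-1,0) rectangle (1,1);
\draw[thick] (-1,0)--(1,0);
\draw (0,-1)--(0,0);
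\draw[dashed,->] (0,0)--(0,1) node[above]{$e_1$};
\node at (.5,.5){$Q_1$};
\node at (-.5,.5){$Q_2$};
\end{scope}
\begin{scope}[xshift=7cm]
\fill[black!10] (0,0)--(1,0)--(1,1)--(-1,1)--(-1,-1)--(0,-1)--cycle;
\draw[thick] (0,-1)--(0,0)--(1,0);
\draw[dashed,->] (0,0)--(0,1) node[above]{$e_1$};
\draw[dashed,->] (0,0)--(-1,0) node[left]{$e_2$};
\node at (.5,.5){$Q_1$};
\node at (-.5,.5){$Q_2$};
\node at (-.5,-.5){$Q_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: the chosen corners of a broken disk. Center and right: the chosen point of a marked disk, with the possible chosen half-edges dashed.}
\label{fig:ends}
\end{figure}

\smallskip\noindent
\textsc{Step 1: broken disks correspond bijectively to marked disks.}
A slit disk can be \textit{lengthened} as follows. The half-edge ahead of the tip lifts to an arc running through the interior of the domain to a point over a crossing. Cut along this arc. If its endpoint is on the boundary, then that point is flat, the domain falls into two pieces, and we have a broken disk. Otherwise, continue the cut straight ahead to the next midpoint, obtaining a slit disk.

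A slit disk can also be \textit{shortened}. The two boundary arcs at the tip lie over the same half-edge. Their other endpoints are distinct, since the boundary reverses direction only at the tip. Glue the arcs together; the domain remains a disk, and these two endpoints merge to a point covering two, three, or four quadrants. With two or three, we have a marked disk, whose chosen half-edge is the one just glued. With four, the two boundary arcs at the merged point again lie over a common half-edge, and their other endpoints are distinct for the same reason. Gluing them as well gives a slit disk.

Between slit disks, lengthening and shortening are mutually inverse. Each broken disk arises from exactly one slit disk, obtained by gluing $\Delta_1$ to $\Delta_2$ along $e$. Each marked disk arises from exactly one slit disk, obtained by cutting along the chosen half-edge. Finally, lengthening one slit disk to another removes one interior point over a crossing and adds two such boundary points, so neither move can be repeated forever. The configurations therefore fall into finite chains, each with a marked disk at one end and a broken disk at the other.

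Define the \textit{weight} of a slit disk to be $\rho W$, where $\rho$ is the orientation sign of the boundary as it arrives at the tip and $W$ is the product of the signed letters read from the tip. Lengthening preserves $\rho$, and changes $W$ only by inserting canceling pairs $t_i,t_i^{-1}$. So all slit disks in a chain have the same weight. We assign this weight to both ends of the chain, and sum over the chains in two ways.

\smallskip\noindent
\textsc{Step 2: the weights of the broken disks sum to $\frac12\{h,h\}$.}
The bracket $\{h,h\}$ has one term for each ordered pair of disks with chosen corners in adjacent quadrants. Since $h$ is even, \eqref{eq:sym} shows that the two orders give equal terms. Exactly one order is a broken disk, so $\frac12\{h,h\}$ is the sum of the terms given by broken disks. For a broken disk, start the two words next to the chosen corners:
\[
\tw(\Delta_1)=\rho(e)\,X[L],\qquad \tw(\Delta_2)=-\rho(e)\,[R]Y.
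\]
By the Leibniz rules and Lemma~\ref{lem:sign}, its term is
\[
-X\{[L],[R]\}Y=-\rho(e)\,XY.
\]
The slit disk obtained by gluing along $e$ has $\rho=-\rho(e)$ and $W=XY$, so this term is the weight. In particular, every weight has degree $-3$. By Lemma~\ref{lem:h}, only finitely many chains involve a given number of $p$'s, so we may rearrange the sum.

\smallskip\noindent
\textsc{Step 3: the weights of the marked disks sum to $\sum J(\Delta)\tw(\Delta)$.}
Number the quadrants covered at the chosen point $c$ counterclockwise, as in Figure~\ref{fig:ends}, and let $e_i$ separate $Q_i$ from $Q_{i+1}$. Let $W_c$ be the product of the signed letters along the rest of the boundary, starting after $c$.

Suppose that $c$ covers three quadrants. The two choices $e_1$ and $e_2$ have weights $\rho(e_1)[Q_1]W_c$ and $\rho(e_2)W_c[Q_3]$. The latter has odd degree, so $W_c$ commutes with $[Q_3]$. The two weights thus add up to $ZW_c$, where $Z=\rho(e_1)[Q_1]+\rho(e_2)[Q_3]$ is a multiple of the letter $v(Q_1)=v(Q_3)$. By Lemma~\ref{lem:sign},
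\[
\{[Q_2],Z\}=\rho(e_1)^2-\rho(e_2)^2=0.
\]
Hence $Z=0$, and these two marked disks cancel.

Suppose instead that $c$ covers two quadrants, so that it is a flat point of an ordinary disk $\Delta$. Then $W_c=\rho(c)\tw(\Delta)$ is even, and by Lemma~\ref{lem:sign} the weight is
\[
\rho(e_1)[Q_1]W_c[Q_2]=\{[Q_2],[Q_1]\}\,[Q_1][Q_2]\,W_c=\{v(Q_2),v(Q_1)\}\,p_jq_j\,W_c,
\]
where $a_j$ is the crossing at $c$. The boundary arrives at $c$ along the incoming side of $Q_2$, so $\xi(c)$ is the source of $v(Q_2)$. That is, $v(Q_2)=p_j$ if $\xi(c)=a_j^-$, and $v(Q_2)=q_j$ if $\xi(c)=a_j^+$. In both cases the weight is $\rho(c)\theta_{\xi(c)}\tw(\Delta)$. Summing over $\Delta$ and $c$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:cme}
The element $H=h+\pi$ satisfies $\{H,H\}=0$.
\end{corollary}

\begin{proof}
Since $\{\pi,\pi\}=0$, we have $\frac12\{H,H\}=\frac12\{h,h\}+\{\pi,h\}$. This vanishes by Proposition~\ref{prop:cut} and Lemma~\ref{lem:flow}.
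\end{proof}

\subsection{Derived brackets}

The remaining step is pure algebra. We give the proof in our sign conventions.

\begin{proposition}[Voronov {\cite[Corollary~1 and Example~4.3]{Vor}}]\label{prop:derived}
Suppose that $F\in\PP$ has degree $-2$ and satisfies $\Pi F=0$ and $\{F,F\}=0$. Then the operations $\ell_k^F$ make $\A$ a homotopy Poisson algebra.
\end{proposition}

\begin{proof}
The degree of $\ell_k^F$ is $k-2$, and the Leibniz rule follows from \eqref{eq:leib}. For $A=\{i_1<\cdots<i_r\}\subset[k]$, write
\[
F_A=\{\cdots\{F,x_{i_1}\},\ldots,x_{i_r}\},\qquad b(x_A)=\Pi F_A,\qquad \alpha_A=\sum_{i\in A}(|x_i|+1),
\]
so that $|F_A|\equiv\alpha_A\pmod 2$. Define $\varepsilon(\sigma)$ and $\varepsilon(A,B)$ in the same way as $\chi$, but with the sign $(-1)^{(|x|+1)(|y|+1)}$ for each exchange. Since the bracket vanishes on $\A\otimes\A$, \eqref{eq:jac} shows that permuting the arguments of $b$ multiplies it by $\varepsilon(\sigma)$. A check on adjacent transpositions gives
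\begin{equation}\label{eq:kappa}
\chi(\sigma)\,\kappa(x_{\sigma(1)},\ldots,x_{\sigma(k)})=\varepsilon(\sigma)\,\kappa(x_1,\ldots,x_k),
\end{equation}
and this proves the symmetry of $\ell_k^F=\kappa\,b$.

Now bracket the equation $\{F,F\}=0$ on the right with $x_1,\ldots,x_k$ in turn. By \eqref{eq:jac}, each $x_i$ lands on one of the two factors, and we obtain
\begin{equation}\label{eq:expand}
\sum_{[k]=A\sqcup B}(-1)^{\alpha_A}\varepsilon(A,B)\,\{F_A,F_B\}=0,
\end{equation}
where the decompositions are ordered and may have an empty part. Because the bracket lowers the number of momenta by one,
\begin{align*}
\Pi\{F_A,F_B\}&=\Pi\{\Pi F_A,F_B\}+\Pi\{F_A,\Pi F_B\}\\
&=(-1)^{\alpha_A}b(b(x_A),x_B)+(-1)^{\alpha_A(\alpha_B+1)}b(b(x_B),x_A).
\end{align*}
The second line uses \eqref{eq:sym} and the symmetry of $b$. Since $\varepsilon(B,A)=(-1)^{\alpha_A\alpha_B}\varepsilon(A,B)$, applying $\Pi$ to \eqref{eq:expand} yields
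\begin{equation}\label{eq:b}
2\sum_{[k]=A\sqcup B}\varepsilon(A,B)\,b(b(x_A),x_B)=0.
\end{equation}
The term with $A=\emptyset$ vanishes because $\Pi F=0$. For the other terms, $b(x_A)$ has degree $|A|-2+\sum_{i\in A}|x_i|$, so
\[
\ell^F_{|B|+1}(\ell^F_{|A|}(x_A),x_B)=(-1)^{|A||B|}\kappa(x_A,x_B)\,b(b(x_A),x_B).
\]
By \eqref{eq:kappa}, the left side of the $k$-th $L_\infty$ relation is therefore $\kappa(x_1,\ldots,x_k)$ times the sum in \eqref{eq:b}, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\ell_1=\partial$ by \eqref{eq:partial}. By Proposition~\ref{prop:string}, the $\ell_k$ are the derived brackets of $H=h+\pi$. This element has degree $-2$ and satisfies $\Pi H=0$ by Lemma~\ref{lem:h}, and $\{H,H\}=0$ by Corollary~\ref{cor:cme}. Now apply Proposition~\ref{prop:derived}.
\end{proof}

\begin{example}
For the Hopf link of \cite[\S2.2]{Ng}, the two arcs containing an endpoint of $a_1$ have sites
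\[
\bullet_1<a_1^+<\star_2,\qquad \bullet_3<a_2^+<a_4^+<a_4^-<a_1^-<\star_3.
\]
Here $\partial q_1=0$, $\partial q_4=1+t_3^{-1}+q_2t_2^{-1}q_1$, and $h_2=t_2p_2t_3^{-1}p_1$. One finds $\ell_2(q_4,q_1)=0$, so the second $L_\infty$ relation requires $\ell_2(\partial q_4,q_1)=0$. Indeed, $\ell_2^h(\partial q_4,q_1)=-t_3^{-1}q_1$ and $\ell_2^\pi(\partial q_4,q_1)=t_3^{-1}q_1$.
\end{example}

\subsection{Integer coefficients}

Take $\kk=\Q$, and let $\A_\Z\subset\A$ be the subring spanned over $\Z$ by the monomials.

\begin{proposition}\label{prop:integral}
Leave $\ell_k$ unchanged for $k\neq2$, and replace $\ell_2$ by the operation given on monomials by
\[
\ell_2(x_1,x_2)+\frac12\sum_{i<i'}\bigl(\vv_{i'}(x_1)\vv_i(x_2)-\vv_i(x_1)\vv_{i'}(x_2)\bigr)x_1x_2.
\]
The resulting operations preserve $\A_\Z$ and make it a homotopy Poisson algebra.
\end{proposition}

\begin{proof}
Put $\Theta_i=\sum_{\xi\in I_i}\theta_\xi$ and $\pi'=\pi+\frac12\sum_{i<i'}\Theta_i\Theta_{i'}$. The computation of $\ell_2^\pi$ in Proposition~\ref{prop:string} shows that the stated operations are the derived brackets of $h+\pi'$. Each $\Theta_i$ has zero bracket with every $\theta_\xi$ by \eqref{eq:theta}, and with $h$ by the second statement of Lemma~\ref{lem:flow}. Hence $\{h+\pi',h+\pi'\}=0$, and Proposition~\ref{prop:derived} applies.

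It remains to see that $\pi'$ has integer coefficients. Laying the arcs $I_1,\ldots,I_s$ end to end gives a total order $\prec$ on the sites, and $2\pi'=\sum_{\xi\prec\eta}\theta_\xi\theta_\eta$. Each of the odd elements $p_jq_j$ and $\tau_i$ squares to zero and occurs, up to sign, at exactly two sites. So the coefficient in $2\pi'$ of a product of two distinct such elements is a sum of four signs, which is even.
\end{proof}

\begin{thebibliography}{ENS02}

\bibitem[Che02]{Che}
Yu.~Chekanov, \textit{Differential algebra of Legendrian links}, Invent. Math. \textbf{150} (2002), 441--483.

\bibitem[Chn24]{Chen}
Z.~Chen, \textit{$A_\infty$ Sabloff duality via the LSFT algebra}, arXiv:2410.20523.

\bibitem[CL09]{CL}
K.~Cieliebak and J.~Latschev, \textit{The role of string topology in symplectic field theory} (with an appendix written jointly with K.~Mohnke), in: New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes \textbf{49}, Amer. Math. Soc., 2009, 113--146.

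\bibitem[Duk24]{Duk}
M.~Dukic, \textit{Extension of Chekanov--Eliashberg algebra using annuli}, arXiv:2409.05856.

\bibitem[ENS02]{ENS}
J.~Etnyre, L.~Ng, and J.~Sabloff, \textit{Invariants of Legendrian knots and coherent orientations}, J. Symplectic Geom. \textbf{1} (2002), 321--367.

\bibitem[FR99]{FR}
V.~V.~Fock and A.~A.~Rosly, \textit{Poisson structure on moduli of flat connections on Riemann surfaces and the $r$-matrix}, Amer. Math. Soc. Transl. Ser.~2 \textbf{191} (1999), 67--86.

\bibitem[Ng10]{SFT}
L.~Ng, \textit{Rational symplectic field theory for Legendrian knots}, Invent. Math. \textbf{182} (2010), 451--512.

\bibitem[Ng25]{Ng}
L.~Ng, \textit{An $L_\infty$ structure for Legendrian contact homology}, J. Topol. \textbf{18} (2025), no.~3; arXiv:2311.14614.

\bibitem[Vor05]{Vor}
Th.~Voronov, \textit{Higher derived brackets and homotopy algebras}, J. Pure Appl. Algebra \textbf{202} (2005), 133--153.

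\bibitem[Wlo25]{Wlo}
M.~Wlodek, \textit{Bordered Legendrian rational symplectic field theory}, arXiv:2509.07921.

\end{thebibliography}

\end{document}
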